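\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OP}{\mathit{OP}}
\newcommand{\OR}{\mathit{OR}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\title{The Core of the Monoid of Orientation-preserving Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Catarino and Higgins
that every singular orientation-preserving mapping of a finite chain is a
product of orientation-preserving idempotents. The proof lifts the mapping to
the integers and lowers one value at a time.
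\end{abstract}

\maketitle

% ===============================================================
\section{Introduction and preliminary concepts}
% ===============================================================

Our semigroup terminology is that of \cite{Howie95}. Throughout,
$X=\{1,\dots,n\}$ with $n\ge2$, the case $n=1$ being trivial. We write $T_n$
for the monoid of all mappings of $X$ into itself; mappings act on the right
and are composed from left to right. A member of $T_n$ is \emph{singular} if it
is not a permutation. The order-preserving mappings form a submonoid $O_n$, and
the cycle $a=(12\cdots n)$ generates a group $Z_n$. We put
\[
U=\bigcup_{k=0}^{n-1}a^{-k}O_na^k .
\]
The \emph{core} of a semigroup $S$ is the subsemigroup $\gen{E(S)}$ generated
by its set $E(S)$ of idempotents.

A finite sequence is \emph{cyclic} if it has at most one descent when its first
term is regarded as following its last, or equivalently if some rotation of it
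is non-decreasing. The set $\OP_n$ of \emph{orientation-preserving} mappings
consists of those $\alpha\in T_n$ for which $(1\alpha,\dots,n\alpha)$ is
cyclic, that is,
\begin{equation}\label{eq:cyclic}
(i+1)\alpha\le(i+2)\alpha\le\cdots\le(i+n)\alpha
\end{equation}
for some integer $i$, the arguments being read modulo $n$. Reversing the
inequalities defines the set $\OR_n$ of \emph{orientation-reversing} mappings,
and $P_n=\OP_n\cup\OR_n$.

These monoids were introduced by Catarino and Higgins \cite{CH}; see also
McAlister \cite{McA}, and for later work on idempotent generation in $\OP_n$
see, for example, \cite{ZBM}. The study of $\OP_n$ in \cite{CH} culminates in
the following description of its core \cite[Theorem~4.19]{CH}:
\begin{equation}\label{eq:main}
\gen{U}=\gen{E(\OP_n)}=(\OP_n\setminus Z_n)\cup\{1_X\}.
\end{equation}
The proof given there analyses the digraph of a mapping in order to identify
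$U$, shows that rotations can be absorbed into singular members of $\gen{U}$,
and appeals to Howie's theorem \cite{Howie71} that $O_n$ is generated by
idempotents. Our aim is to prove \eqref{eq:main} without any of these three
steps. A single induction takes their place, and no earlier result is assumed.

Two ingredients should be credited. The passage from mappings of a cycle to
periodic non-decreasing mappings of $\ZZ$ is classical; it is, for instance, a
standard way to describe Connes' cyclic category \cite[Section~2.2]{CC}. Also,
once the order of $\ZZ$ is reversed, the statement of Lemma~\ref{lem:descent}
is Denton's description of generators for the affine non-decreasing parking
functions \cite[Proposition~4.5.4]{D11} (see also \cite{D13}), a periodic
analogue of the familiar generating set of the Catalan monoid \cite{Sol}.
Denton's argument, as we recall it, first assembles the kernel classes and then
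moves their images into position. What we contribute is a proof of that lemma
by one reduction step, and the observation that it yields \eqref{eq:main}
at once.

The proof of \eqref{eq:main} consists of the two lemmas below and Section~2.
The remaining sections are not needed for it. In Section~3 we use lifts to
identify $U$, and in Section~4 we recover the results of \cite{CH} on
regularity and maximal subgroups.

For $x\in\ZZ$ let $\ov{x}$ be the member of $X$ congruent to $x$ modulo $n$.
Let $M_n$ be the monoid of all non-decreasing mappings $F\colon\ZZ\to\ZZ$ such
that
\[
(x+n)F=xF+n\qquad(x\in\ZZ).
\]
Each $F\in M_n$ induces a mapping $\ov{F}\in T_n$ by the rule
$\ov{x}\,\ov{F}=\ov{xF}$, and $F\mapsto\ov{F}$ is a morphism of monoids. We
call $F$ a \emph{lift} of $\ov{F}$. Adding a fixed multiple of $n$ to all the
values of a lift gives another lift of the same mapping.

\begin{lemma}\label{lem:lift}
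A mapping $\alpha\in T_n$ has a lift if and only if $\alpha\in\OP_n$. In
particular, $\OP_n$ is a monoid.
\end{lemma}

\begin{proof}
Given \eqref{eq:cyclic}, put $xF=\ov{x}\alpha$ for $i<x\le i+n$ and extend $F$
by the rule $(x+n)F=xF+n$. Since $(i+n)F\le n<(i+n+1)F$, the result is
non-decreasing, and so is a lift of $\alpha$.

Conversely, a lift $F$ of $\alpha$ is unbounded in both directions, so
$iF\le0<(i+1)F$ for some $i$. Then $1\le(i+1)F\le\cdots\le(i+n)F\le n$, which
is \eqref{eq:cyclic}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $F\in M_n$. Either $F$ is a translation $x\mapsto x+k$, in which case
$\ov{F}=a^k$, or $xF=(x+1)F$ for some $x$, in which case $\ov{F}$ is singular.
\end{lemma}

\begin{proof}
The $n$ differences $(x+1)F-xF$ $(1\le x\le n)$ are non-negative integers with
sum $n$. So either all of them equal $1$ or one of them equals $0$.
\end{proof}

% ===============================================================
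\section{The core of \texorpdfstring{$\OP_n$}{OPn}}
% ===============================================================

For $i\in\ZZ$ let $\tilde e_i\in M_n$ add $1$ to each integer congruent to $i$
modulo $n$ and fix all other integers. It is a lift of the idempotent
$e_i\in\OP_n$ that sends $\ov{i}$ to $\ov{i+1}$ and fixes the rest of $X$.

\begin{lemma}\label{lem:descent}
Suppose that $F\in M_n$ satisfies $xF\ge x$ for all $x$ and is not a
non-trivial translation. Then $F$ is a product, possibly empty, of mappings
$\tilde e_i$.
\end{lemma}

\begin{proof}
We use induction on the non-negative integer $w(F)=\sum_{x=1}^n(xF-x)$. If $F$
is not the identity then, by Lemma~\ref{lem:two}, it takes some value more than
once. Let $i$ be the least integer at which it takes this value, so that
\[
(i-1)F<iF=(i+1)F .
\]
Define $G$ to agree with $F$ outside $i+n\ZZ$, and put
\[
iG=\max\{(i-1)F,\;i\},\qquad (i+kn)G=iG+kn\quad(k\in\ZZ).
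\]
As $iF=(i+1)F>i$, we have $(i-1)F\le iG<iF$. Hence $G\in M_n$ and $w(G)<w(F)$,
and clearly $xG\ge x$ for all $x$. Either $iG=(i-1)G$ or $iG=i$, so $G$ is not
a non-trivial translation. Thus the inductive hypothesis applies to $G$.
Finally $F=\tilde e_iG$, because $i\tilde e_iG=(i+1)G=(i+1)F=iF$ and both sides
agree with $G$ outside $i+n\ZZ$.
\end{proof}

This is all that we need in order to find the core.

\begin{theorem}\label{thm:main}
$\OP_n\setminus Z_n=\gen{e_1,\dots,e_n}$, and
\[
\gen{U}=\gen{E(\OP_n)}=(\OP_n\setminus Z_n)\cup\{1_X\}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:lift} and~\ref{lem:two}, $\OP_n\setminus Z_n$ is the set of
singular members of $\OP_n$, so it is a subsemigroup containing each $e_i$.
Conversely, let $\alpha\in\OP_n\setminus Z_n$ and take a lift $F$ of $\alpha$.
Since $xF-x$ is periodic, we may add a multiple of $n$ to $F$ so that $xF\ge x$
for all $x$. As $\alpha\notin Z_n$, the lift is not a translation. Applying
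Lemma~\ref{lem:descent} and reducing modulo $n$, we obtain
$\alpha\in\gen{e_1,\dots,e_n}$.

Both $U$ and $E(\OP_n)$ lie in the monoid $(\OP_n\setminus Z_n)\cup\{1_X\}$,
since a permutation that is idempotent, or conjugate to an order-preserving
mapping, is the identity. Both contain $1_X$ and every $e_i$, since
$e_1\in O_n$ and $e_i=a^{-(i-1)}e_1a^{i-1}$. So each of them generates that
monoid.
\end{proof}

The proof is constructive. For example, take
$\alpha=\begin{pmatrix}1&2&3&4\\2&4&4&2\end{pmatrix}\in\OP_4$ and record a
lift $F$ as $[1F,2F,3F,4F]$. The reductions
\[
[2,4,4,6]\xrightarrow{\,i=2\,}[2,2,4,6]\xrightarrow{\,i=4\,}[2,2,4,4]
\xrightarrow{\,i=1\,}[1,2,4,4]\xrightarrow{\,i=3\,}[1,2,3,4]
\]
give $\alpha=e_2e_4e_1e_3$.

% ===============================================================
\section{The conjugates of \texorpdfstring{$O_n$}{On}}
% ===============================================================

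Although we did not need to know which mappings belong to $U$, lifts also give
a short proof of \cite[Theorem~4.13]{CH}, which answers that question.

\begin{theorem}\label{thm:fixed}
A mapping $\alpha\in\OP_n$ lies in $U$ if and only if it has a fixed point.
\end{theorem}

\begin{proof}
If $f\in O_n$ and $x\le xf$ then $xf\le(xf)f$, so the greatest $x$ with
$x\le xf$ is fixed by $f$. Hence every conjugate of $f$ has a fixed point.

Conversely, let $p\alpha=p$ and choose a lift $F$ of $\alpha$ with $pF=p$. Let
$k$ be the greatest integer such that $p\le k<p+n$ and $kF\le k$. Then
$(k+1)F\ge k+1$, either by the maximality of $k$ or because $k+1=p+n$.
Therefore
\[
k+1\le(k+1)F\le\cdots\le(k+n)F\le k+n .
\]
So $xf=(x+k)F-k$ $(x\in X)$ defines a member $f$ of $O_n$, and
$\alpha=a^{-k}fa^k$.
\end{proof}

\begin{remark}
This argument also repairs a step in the proof of \cite[Lemma~4.11]{CH}. When
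the digraph of $\alpha$ is connected, that proof rotates the chain so that the
fixed point comes first. But
$\begin{pmatrix}1&2&3&4\\1&1&2&1\end{pmatrix}\in\OP_4$ has a connected digraph
and fixes $1$, and yet is not order-preserving. Our choice of $k$ gives the
order $4<1<2<3$, which this mapping does preserve.
\end{remark}

% ===============================================================
\section{Regularity and orientation-reversing mappings}
% ===============================================================

We first record the factorization of \cite[Theorem~2.6]{CH}, which can be read
off from \eqref{eq:cyclic} in essentially the way that it is there.

\begin{proposition}
Every $\alpha\in\OP_n$ can be written as $a^rf$ with $0\le r<n$ and $f\in O_n$.
If $\alpha$ is not constant then $r$ and $f$ are unique.
\end{proposition}

\begin{proof}
Condition \eqref{eq:cyclic} says precisely that $f=a^i\alpha$ lies in $O_n$,
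and then $\alpha=a^{-i}f$. If $\alpha$ is not constant then \eqref{eq:cyclic}
forces its only descent to be $i\alpha>(i+1)\alpha$, which determines $i$
modulo $n$.
\end{proof}

Next we obtain \cite[Theorems~3.1, 5.3 and~5.6]{CH} without using the
regularity of $O_n$. We apply to a lift the usual construction of the adjoint
of a monotone mapping.

\begin{theorem}\label{thm:regular}
$\OP_n$ and $P_n$ are regular monoids.
\end{theorem}

\begin{proof}
Given $F\in M_n$, define $G\in M_n$ by $yG=\min\{x\in\ZZ:xF\ge y\}$. If $y=zF$
then $yG\le z$, so $y\le yGF\le zF=y$. Thus $FGF=F$, and $\OP_n$ is regular by
Lemma~\ref{lem:lift}.

Let $\gamma\in T_n$ be the involution $x\mapsto n+1-x$, so that
$\OR_n=\OP_n\gamma$. If $F$ is a lift of $\alpha$ then $x\mapsto1-(1-x)F$ is a
lift of $\gamma\alpha\gamma$. Hence $\gamma\OP_n=\OP_n\gamma$, and
$P_n=\OP_n\cup\OP_n\gamma$ is a monoid. It is regular because
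$\alpha\beta\alpha=\alpha$ implies
$(\alpha\gamma)(\gamma\beta)(\alpha\gamma)=\alpha\gamma$.
\end{proof}

This proof shows that the square of any member of $P_n$ lies in $\OP_n$. So the
two monoids have the same idempotents, and Theorem~\ref{thm:main} describes the
core of $P_n$ as well. We end with the maximal subgroups
\cite[Corollary~3.6 and Theorem~5.9]{CH}.

\begin{theorem}
Let $e\in E(\OP_n)$ and $t=|Xe|$. The maximal subgroup of $\OP_n$ containing
$e$ is cyclic of order $t$. For $t\ge3$ the maximal subgroup of $P_n$
containing $e$ is dihedral of order $2t$.
\end{theorem}

\begin{proof}
Write $Xe=\{r_1<\cdots<r_t\}$. The maximal subgroup of $T_n$ containing $e$
consists of the mappings $e\sigma$, where $\sigma$ is a permutation of $Xe$,
and $e\sigma\mapsto\sigma$ is an isomorphism. As this group is finite, its
intersections with $\OP_n$ and $P_n$ are the required subgroups.

By \eqref{eq:cyclic}, some rotation of $(1e,\dots,ne)$ lists $r_1,\dots,r_t$ in
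order, with repetitions. Hence $(1e\sigma,\dots,ne\sigma)$ arises from
$(r_1\sigma,\dots,r_t\sigma)$ by repeating terms in place and rotating. Neither
operation changes the number of descents or of ascents, counted cyclically. So
$e\sigma$ lies in $\OP_n$ [respectively $\OR_n$] if and only if
$(r_1\sigma,\dots,r_t\sigma)$ is a rotation of $(r_1,\dots,r_t)$ [respectively
$(r_t,\dots,r_1)$]. These $\sigma$ are the rotations [respectively reflections]
of the polygon with vertices $r_1,\dots,r_t$.
\end{proof}

\end{document}
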